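\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dual}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for the strongly damped\\ wave equation with constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonetti, Rocca, Scala and Schimperna showed that the strongly damped wave equation with constraint has a global weak solution for all data of finite energy. We give a short and elementary proof of their whole theorem, including the energy inequality and the additional regularity. The proof takes a single limit of ordinary differential equations: we keep $n$ eigenfunctions of the Laplacian and penalize the constraint with stiffness equal to the $n$-th eigenvalue. The approximate solutions then satisfy a variational inequality with no error term. This one inequality yields compactness, the constraint, and the convergence of the energy.
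\end{abstract}

\noindent{\bf Key words:}~~wave equation, strong damping, constraint, variational inequality, Galerkin method.

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:} 35L05, 35L85, 74D10, 47H05.

\section{Introduction}

We consider the differential inclusion
\begin{equation}\label{eq}
 u_{tt}-\Delta u_t-\Delta u+\beta(u)-\lambda u\ni g
 \quad\text{in }(0,T)\times\Omega,
\end{equation}
with initial data for $u$ and $u_t$ and with homogeneous Dirichlet or Neumann boundary conditions. Here $\Omega\subset\RR^N$, $N\ge1$, is a smooth bounded domain, $\lambda\ge0$, and $\beta=\partial j$ is a maximal monotone graph which confines $u$ to $[-1,1]$. One may think of a viscoelastic membrane between two rigid obstacles, or of a phase parameter with microscopic inertia; see \cite{BRSS} for the models. The velocity can jump when $u$ reaches $\pm1$, so the reaction $\beta(u)$ is in general only a measure.

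For a single obstacle, Jaru\v sek, M\'alek, Ne\v cas and \v Sver\'ak \cite{JMNS} solved the corresponding variational inequality by penalization. The result that concerns us is due to Bonetti, Rocca, Scala and Schimperna \cite[Thm.~2.5]{BRSS}. For a general constraint and data of finite energy, it provides a weak solution whose reaction lies in a relaxed version of $\beta(u)$, whose velocity has bounded variation, and which satisfies the energy inequality from almost every initial time. Related results were later obtained for boundary contact \cite{SS}, for gradient constraints \cite{RS}, for fractional operators \cite{CR}, and for inelastic contact of a string \cite{MT}.

The proof in \cite{BRSS} starts from the well-posedness of the penalized partial differential equation with regularized data. Compactness comes from Simon's theorem \cite{Si} and from a Helly theorem in Banach spaces. The reaction is identified by Mosco convergence and graph convergence of maximal monotone operators \cite{At}. Two further arguments give the convergence of the elastic energy and of the potential energy at fixed times. The more recent proof of Campos and Rodrigues \cite{CR} is also built on two levels: it solves the penalized equation by Rothe's method and then removes the penalty, again by means of the vector-valued Helly theorem and graph convergence.

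The obstacle to a direct Galerkin proof is that the projection $P_n$ onto the first $n$ eigenfunctions of $-\Delta$ does not preserve the bound $|v|\le1$. Our observation is that the elastic energy discarded by $P_n$ pays for this violation. Let $\mu_n$ be the $n$-th eigenvalue and let $j_n$ be the Moreau envelope of $j$ with parameter $1/\mu_n$. Then
\begin{equation}\label{keyintro}
 \int_\Omega\Big(\frac12|\nabla P_nv|^2+j_n(P_nv)\Big)
 \le\int_\Omega\Big(\frac12|\nabla v|^2+j(v)\Big).
\end{equation}
Hence the initial data need only be projected. More importantly, the Galerkin solutions satisfy a variational inequality, \eqref{vi} below, in which the test function $v$ is arbitrary and is charged with the true potential $j$. We use it three times:\\[2mm]
$(i)$~~small bounded $v$ give a bound on the acceleration, and so compactness;\\[1mm]
$(ii)$~~general $v$ give the relaxed constraint in the limit;\\[1mm]
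$(iii)$~~$v=u$ gives the convergence of the energy.\\[2mm]
No auxiliary evolution equation in infinite dimensions has to be solved. The approximate reactions are never estimated and their limit is never taken. The only compactness theorem in time that we need is Helly's theorem for real functions, and no convergence theory for operators is used.

Apart from \eqref{keyintro} and the way it organizes the proof, the ingredients are known. Coupling the penalty to the discretization is familiar from finite element methods for the stationary obstacle problem; see Scholz \cite{Scholz}. Bounding the acceleration by testing with a ball inside the constraint is classical in finite dimensions; see Schatzman \cite{Scha}. Viscosity is used to make the velocities converge strongly, as in \cite{JMNS,BRSS}. To prove this convergence we apply Helly's theorem to the components of the velocity, as in \cite{BNO,CR}, and separate low and high modes, as Hopf \cite{Hopf} did for the Navier--Stokes equations. The $H^2$ estimate is the one in \cite{BRSS}, where it is credited to Pata and Zelik.

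Section~\ref{sec:main} fixes the notation and states the theorem. Section~\ref{sec:proof} contains the proof and two remarks.

\section{Preliminary notions and main result}\label{sec:main}

Let $H:=L^2(\Omega)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $H$ and of $H^N$. Let $V:=H^1_0(\Omega)$ in the Dirichlet case and $V:=H^1(\Omega)$ in the Neumann case, so that $V\subset H\subset V'$. Let $A$ be the operator $-\Delta$ in $H$, whose domain $D(A)$ consists of the $H^2$ functions satisfying the boundary condition.

The graph $\beta$ is maximal monotone in $\RR\times\RR$, and
\begin{equation}\label{hpbeta}
 \overline{D(\beta)}=[-1,1],\qquad 0\in\beta(0),\qquad\lambda\ge0.
\end{equation}
Thus $\beta=\partial j$, where $j:\RR\to[0,+\infty]$ is convex, lower semicontinuous, finite on $(-1,1)$, and $j(0)=0$. For $v\in V$ and $w\in H$ put
\begin{gather*}
 J(v):=\int_\Omega j(v),\qquad
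 \Phi(v):=\frac12\|\nabla v\|^2+J(v),\\
 \calE(v,w):=\frac12\|w\|^2+\Phi(v)-\frac\lambda2\|v\|^2.
\end{gather*}
The data satisfy
\begin{equation}\label{hpdata}
 g\in L^2(0,T;H),\qquad u_0\in V,\qquad J(u_0)<\infty,\qquad u_1\in H.
\end{equation}

We recall three textbook facts. First, $H$ has an orthonormal basis $(e_k)$ with $Ae_k=\mu_ke_k$ and $0\le\mu_1<\mu_2\le\cdots\to\infty$. Let $P_n$ be the orthogonal projection onto $V_n:=\operatorname{span}\{e_1,\dots,e_n\}$. For $v\in V$ we have $P_nv\to v$ in $V$ and $\|\nabla v\|^2=\sum_k\mu_k(v,e_k)^2$, whence
\begin{equation}\label{tail}
 \|\nabla P_nv\|^2+\mu_n\|v-P_nv\|^2\le\|\nabla v\|^2.
\end{equation}
Second, for $n\ge2$ the Moreau envelope
\begin{equation}\label{moreau}
 j_n(r):=\min_{\rho\in\RR}\Big\{j(\rho)+\frac{\mu_n}2|r-\rho|^2\Big\}
\end{equation}
is convex with Lipschitz derivative, and $0\le j_n\nearrow j$ pointwise \cite[Props.~2.6 and 2.11]{Br}. In particular $j_n(0)=j_n'(0)=0$. Third, by Helly's theorem, a uniformly bounded sequence of real functions on $[0,T]$ with uniformly bounded variations has a subsequence which converges at every point.

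We turn to the notion of solution. For $t\in(0,T]$ let
\[
 \calV_t:=H^1(0,t;H)\cap L^2(0,t;V),\qquad
 \calJ_t(v):=\int_0^tJ(v),
\]
and let $\dual{\cdot,\cdot}_t$ be the duality between $\calV_t'$ and $\calV_t$. The relaxed constraint $\beta_{w,(t)}$ is the subdifferential of $\calJ_t$ in this duality. That is, for $u\in\calV_t$ and $\eta\in\calV_t'$, the inclusion $\eta\in\beta_{w,(t)}(u)$ means
\begin{equation}\label{subdiff}
 \calJ_t(u)+\dual{\eta,v-u}_t\le\calJ_t(v)\quad\text{for all }v\in\calV_t.
\end{equation}
Let $\calX_t$ be the space of continuous functions on $[0,t]\times\overline\Omega$, required in the Dirichlet case to vanish on $[0,t]\times\partial\Omega$, with the supremum norm. The subspace $\calX_t\cap\calV_t$ is dense in $\calX_t$, by approximation with smooth functions. We write $\eta\in\calV_t'\cap\calX_t'$ if $\eta\in\calV_t'$ is bounded on this subspace for the supremum norm. Such an $\eta$ is represented there by a unique element of $\calX_t'$, which is a measure by Riesz' theorem.

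The following is \cite[Def.~2.2]{BRSS}, with its items (b1) and (b2) joined. It refers to a representative of $u_t$ with values in $H$ at every time.

\begin{definition}\label{def}
A pair $(u,\xi)$ is a weak solution of \eqref{eq} with data $u_0,u_1$ if the following hold.
\begin{itemize}
\item[(a)] $u\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)$ and $\xi\in\calV_T'\cap\calX_T'$.
\item[(b)] For every $t\in(0,T]$ there is $\xi_{(t)}\in\calV_t'\cap\calX_t'$, with $\xi_{(T)}=\xi$, such that
\begin{align}
 &(u_t(t),\varphi(t))-(u_1,\varphi(0))
 +\int_0^t\big[(\nabla u_t+\nabla u,\nabla\varphi)-(u_t,\varphi_t)\big]\nonumber\\
 &\qquad+\dual{\xi_{(t)},\varphi}_t=\int_0^t(\lambda u+g,\varphi)
 \qquad\text{for all }\varphi\in\calV_t.\label{weak}
\end{align}
If $\varphi(t)=0$ and $\widetilde\varphi\in\calV_T$ is the extension of $\varphi$ by zero, then $\dual{\xi_{(t)},\varphi}_t=\dual{\xi,\widetilde\varphi}_T$.
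\item[(c)] $\xi_{(t)}\in\beta_{w,(t)}(u)$ for every $t\in(0,T]$.
\item[(d)] $u(0)=u_0$.
\item[(e)] For $0\le s\le t\le T$, with the convention $\xi_{(0)}=0$,
\begin{align*}
 &\Big[(u_t,u)+\frac12\|\nabla u\|^2\Big]_s^t
 +\int_s^t\big(\|\nabla u\|^2-\|u_t\|^2-\lambda\|u\|^2\big)\\
 &\qquad+\dual{\xi_{(t)},u}_t-\dual{\xi_{(s)},u}_s=\int_s^t(g,u).
\end{align*}
\end{itemize}
\end{definition}

\begin{theorem}[Bonetti, Rocca, Scala, Schimperna]\label{main}
Under assumptions \eqref{hpbeta} and \eqref{hpdata} there is a weak solution $(u,\xi)$ with the following properties.
\begin{itemize}
\item[(i)] $u_t\in BV(0,T;X)$ for every Banach space $X$ in which $L^1(\Omega)$ and $V'$ are continuously embedded.
\item[(ii)] For $s=0$ and for almost every $s\in(0,T)$,
\begin{equation}\label{enineq}
 \calE(u(t),u_t(t))+\int_s^t\|\nabla u_t\|^2
 \le\calE(u(s),u_t(s))+\int_s^t(g,u_t)
\end{equation}
holds for every $t\in(s,T]$.
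\item[(iii)] If $u_0\in D(A)$, then $u(t)\in D(A)$ for every $t$, and $u:[0,T]\to D(A)$ is weakly continuous.
\end{itemize}
\end{theorem}

As usual, the two embeddings in (i) are understood to agree on $H$. In \cite{BRSS} they are also assumed to be compact.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The letter $C$ denotes constants independent of $n$ and of time.

\medskip\noindent
\textbf{Step 1. Approximation.}~~For $n\ge2$ and $v\in V$ set
\[
 \Phi_n(v):=\frac12\|\nabla v\|^2+\int_\Omega j_n(v)\ge0.
\]

\begin{lemma}\label{lem}
For every $v\in V$,
\begin{align}
 &\Phi_n(P_nv)\le\Phi(v),\label{upper}\\
 &\Phi(v)\le\liminf_n\Phi_n(v^n)\quad\text{whenever }v^n\wto v\text{ in }V.\label{lower}
\end{align}
The second assertion also holds along subsequences.
\end{lemma}

\begin{proof}
By \eqref{moreau}, $j_n(P_nv)\le j(v)+\frac{\mu_n}2|v-P_nv|^2$ almost everywhere. Integrating and using \eqref{tail} gives \eqref{upper}. For fixed $m$, the functional $\Phi_m$ is convex and continuous on $V$, so
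\[
 \Phi_m(v)\le\liminf_n\Phi_m(v^n)\le\liminf_n\Phi_n(v^n).
\]
Now let $m\to\infty$ and use monotone convergence.
\end{proof}

Let $u^n\in H^2(0,T;V_n)$ be the solution of
\begin{equation}\label{ode}
 \begin{gathered}
 u^n_{tt}+Au^n_t+Au^n+P_nj_n'(u^n)=h^n,\qquad h^n:=\lambda u^n+P_ng,\\
 u^n(0)=P_nu_0,\qquad u^n_t(0)=P_nu_1.
 \end{gathered}
\end{equation}
It exists because \eqref{ode} is a finite system of ordinary differential equations with globally Lipschitz nonlinearity and square integrable forcing. For $v\in V$, inequality \eqref{upper} and the convexity of $\Phi_n$ give
\begin{align*}
 \Phi(v)\ge\Phi_n(P_nv)
 &\ge\Phi_n(u^n)+\big(Au^n+j_n'(u^n),P_nv-u^n\big)\\
 &=\Phi_n(u^n)+\big(Au^n+P_nj_n'(u^n),v-u^n\big).
\end{align*}
Therefore, at every time at which \eqref{ode} holds,
\begin{equation}\label{vi}
 \Phi_n(u^n)\le\Phi(v)+\big(u^n_{tt}+Au^n_t-h^n,\,v-u^n\big)
 \quad\text{for all }v\in V.
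\end{equation}

\medskip\noindent
\textbf{Step 2. A priori estimates.}~~Let $F_n:=\frac12\|u^n_t\|^2+\Phi_n(u^n)$. Testing \eqref{ode} by $u^n_t$, and applying \eqref{upper} to $u_0$, we get
\begin{equation}\label{energy}
 F_n'+\|\nabla u^n_t\|^2=(h^n,u^n_t),\qquad
 F_n(0)\le\frac12\|u_1\|^2+\Phi(u_0).
\end{equation}
Hence $G_n:=F_n+\frac12\|u^n\|^2$ satisfies $G_n'+\|\nabla u^n_t\|^2\le(\lambda+2)G_n+\frac12\|g\|^2$. By Gronwall's lemma,
\begin{equation}\label{bound}
 \sup_{[0,T]}\big(\|u^n_t\|+\|u^n\|_V+\Phi_n(u^n)\big)+\int_0^T\|u^n_t\|_V^2\le C.
\end{equation}

To estimate the acceleration, put
\[
 B:=\big\{v\in V:\ \|v\|_V\le1,\ |v|\le\tfrac12\text{ a.e.}\big\},\qquad
 \|z\|_*:=\sup_{v\in B}(z,v)\quad(z\in H).
\]
The set $B$ is symmetric, and $\Phi$ is bounded on $B$ because $j$ is bounded on $[-\frac12,\frac12]$. For $v\in B$, use $-v$ as the test function in \eqref{vi}. Since $\Phi_n\ge0$, we obtain from \eqref{bound}
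\begin{align*}
 (u^n_{tt},v)
 &\le\Phi(-v)-\big(\nabla u^n_t,\nabla(v+u^n)\big)+(h^n,v+u^n)-(u^n_{tt},u^n)\\
 &\le C\big(1+\|\nabla u^n_t\|+\|g\|\big)-(u^n_{tt},u^n).
\end{align*}
Take the supremum over $v$, integrate in time, and integrate the last term by parts. By \eqref{bound} again,
\begin{equation}\label{acc}
 \int_0^T\|u^n_{tt}\|_*\le C+\int_0^T\|u^n_t\|^2-\big[(u^n_t,u^n)\big]_0^T\le C.
\end{equation}

\medskip\noindent
\textbf{Step 3. Passage to the limit.}~~The span of $B$ contains $C_c^\infty(\Omega)$, so there is a sequence $(v_k)$ in $B$ whose span is dense in $H$. By \eqref{bound} and \eqref{acc}, the real functions $t\mapsto(u^n_t(t),v_k)$ are uniformly bounded and have uniformly bounded variations. Helly's theorem and a diagonal argument give a subsequence along which they converge for every $k$ and every $t$. We keep this subsequence for the rest of the proof. As $\|u^n_t(t)\|\le C$, there is a bounded measurable $w:[0,T]\to H$ such that
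\begin{equation}\label{conv1}
 u^n_t(t)\wto w(t)\quad\text{in }H\text{ for every }t\in[0,T].
\end{equation}
By dominated convergence $u^n_t\wto w$ in $L^2(0,T;H)$, and then in $L^2(0,T;V)$ by \eqref{bound}. For fixed $m\ge2$, \eqref{tail} and \eqref{bound} give
\[
 \int_0^T\|u^n_t-w\|^2\le\int_0^T\|P_m(u^n_t-w)\|^2+\frac C{\mu_m}.
\]
The integral on the right tends to zero by \eqref{conv1} and dominated convergence, because $P_m$ has finite rank. Since $m$ is arbitrary,
\begin{equation}\label{conv2}
 u^n_t\to w\quad\text{strongly in }L^2(0,T;H)\text{ and weakly in }L^2(0,T;V).
\end{equation}

Define $u(t):=u_0+\int_0^tw$, and take $w$ as the representative of $u_t$. Then $u$ has the regularity required in (a), and $u(0)=u_0$, $u_t(0)=u_1$. By \eqref{conv2} and \eqref{bound},
\begin{equation}\label{conv3}
 u^n\to u\ \text{ in }C([0,T];H),\qquad
 u^n(t)\wto u(t)\ \text{ in }V\text{ for every }t.
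\end{equation}
In particular $h^n\to\lambda u+g$ in $L^2(0,T;H)$, and $\Phi(u(t))\le C$ for every $t$ by \eqref{lower}.

\medskip\noindent
\textbf{Step 4. Identification of the reaction.}~~We \emph{define} $\xi_{(t)}$ by \eqref{weak} and set $\xi:=\xi_{(T)}$. All the other terms of \eqref{weak} are bounded linear functionals of $\varphi\in\calV_t$, so $\xi_{(t)}\in\calV_t'$. If $\varphi(t)=0$, these terms do not change when $(t,\varphi)$ is replaced by $(T,\widetilde\varphi)$, which is the compatibility in (b). For (e), take $\varphi=u$ in \eqref{weak} at the times $t$ and $s$ and subtract; at time $0$ the identity holds because $u_t(0)=u_1$. It remains to prove (c) and that $\xi_{(t)}$ is a measure.

Fix $t\in(0,T]$ and $v\in\calV_t$ with $\calJ_t(v)<\infty$. Insert the values of $v$ in \eqref{vi} and integrate by parts in time:
\begin{align*}
 \int_0^t\Phi_n(u^n)\le{}&\int_0^t\Phi(v)+\big[(u^n_t,v-u^n)\big]_0^t
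 -\int_0^t\big[(u^n_t,v_t-u^n_t)+(h^n,v-u^n)\big]\\
 &+\int_0^t(\nabla u^n_t,\nabla v)+\frac12\|\nabla P_nu_0\|^2-\frac12\|\nabla u^n(t)\|^2.
\end{align*}
By \eqref{conv1}--\eqref{conv3}, each term on the right except the last converges to the same expression in $u$. For the last one we have $\liminf_n\|\nabla u^n(t)\|\ge\|\nabla u(t)\|$. Comparing the result with \eqref{weak} for $\varphi=v-u$, we find
\begin{equation}\label{limvi}
 \limsup_n\int_0^t\Phi_n(u^n)
 \le\int_0^t\big[\Phi(v)-(\nabla u,\nabla(v-u))\big]-\dual{\xi_{(t)},v-u}_t.
\end{equation}
The left side is at least $\int_0^t\Phi(u)$, by \eqref{lower} and Fatou's lemma. Collecting the gradient terms, we arrive at
\[
 \calJ_t(u)+\dual{\xi_{(t)},v-u}_t\le\calJ_t(v)+\frac12\int_0^t\|\nabla(v-u)\|^2.
\]
Replace $v$ by $u+\theta(v-u)$ with $0<\theta<1$, use the convexity of $\calJ_t$, and divide by $\theta$. This gives the same inequality with the last term multiplied by $\theta$. Letting $\theta\searrow0$ we obtain \eqref{subdiff}, which proves (c).

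If $v\in\calV_t$ and $|v|\le\frac12$, then (c), applied to $v$ and to $-v$, gives
\[
 \big|\dual{\xi_{(t)},v}_t\big|\le\dual{\xi_{(t)},u}_t+T|\Omega|\max_{|r|\le1/2}j(r).
\]
By homogeneity $\xi_{(t)}\in\calV_t'\cap\calX_t'$. Thus $(u,\xi)$ is a weak solution.

\medskip\noindent
\textbf{Step 5. Further properties of the solution.}~~

\smallskip\noindent
\emph{Bounded variation.} Let $c$ bound the norms of the embeddings of $L^1(\Omega)$ and $V'$ in $X$. Given $z\in H$, choose $\ell\in X'$ of norm at most $1$ with $\ell(z)=\|z\|_X$. On $V'$ the functional $\ell$ is represented by some $v\in V$ with $\|v\|_V\le c$. Moreover $|(y,v)|=|\ell(y)|\le c\|y\|_{L^1(\Omega)}$ for all $y\in H$, so $|v|\le c$ almost everywhere. Hence $v/(2c)\in B$, and $\|z\|_X\le2c\|z\|_*$.

Now $\|\cdot\|_*$ is weakly lower semicontinuous on $H$, being a supremum of continuous linear functionals. For every partition $(t_i)$ of $[0,T]$, \eqref{conv1} and \eqref{acc} therefore give
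\[
 \sum_i\|u_t(t_i)-u_t(t_{i-1})\|_X\le2c\liminf_n\int_0^T\|u^n_{tt}\|_*\le2cC.
\]
This proves (i).

\smallskip\noindent
\emph{Energy inequality.} Let $F:=\frac12\|u_t\|^2+\Phi(u)$ and $\underline F:=\liminf_nF_n$. By \eqref{conv1}, \eqref{conv3} and \eqref{lower}, $F\le\underline F$ everywhere on $[0,T]$. On the other hand, Fatou's lemma, \eqref{conv2}, and \eqref{limvi} with $t=T$ and $v=u$ give
\[
 \int_0^T\underline F\le\limsup_n\int_0^TF_n\le\int_0^TF<\infty.
\]
So $\underline F(s)=F(s)$ for almost every $s$. This also holds for $s=0$, by the inequality in \eqref{energy}. Fix such an $s$ and any $t\in(s,T]$. Integrating the identity in \eqref{energy} over $(s,t)$ and taking lower limits, we get
\[
 F(t)+\int_s^t\|\nabla u_t\|^2
 \le\liminf_n\Big(F_n(s)+\int_s^t(h^n,u^n_t)\Big)
 =F(s)+\int_s^t(\lambda u+g,u_t).
\]
Since $\calE(u,u_t)=F-\frac\lambda2\|u\|^2$, this is \eqref{enineq}.

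\smallskip\noindent
\emph{Regularity.} Let $u_0\in D(A)$. The function $j_n'$ is Lipschitz, nondecreasing, and vanishes at $0$. Hence $j_n'(u^n)\in V$ and $(j_n'(u^n),Au^n)=(\nabla j_n'(u^n),\nabla u^n)\ge0$. Testing \eqref{ode} by $Au^n\in V_n$ gives
\[
 \frac{d}{dt}\Big[(u^n_t,Au^n)+\frac12\|Au^n\|^2\Big]
 \le\|\nabla u^n_t\|^2+(h^n,Au^n)-\|Au^n\|^2
 \le\|\nabla u^n_t\|^2+\frac14\|h^n\|^2.
\]
The bracket is at most $\|u_1\|\|Au_0\|+\frac12\|Au_0\|^2$ at time $0$, and it is always at least $\frac14\|Au^n\|^2-\|u^n_t\|^2$. By \eqref{bound}, $\|Au^n(t)\|\le C$ for every $t$.

A bounded sequence in the Hilbert space $D(A)$ which converges in $H$ converges weakly in $D(A)$ to the same limit. Applied to $(u^n(t))_n$, this shows that $u(t)\in D(A)$ and $\|Au(t)\|\le C$ for every $t$. Applied to $(u(t_k))_k$ with $t_k\to t$, it gives the weak continuity. This proves (iii) and completes the proof. \qed

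\begin{remark}
The assumption on $D(\beta)$ entered only through the boundedness of $j$ on $[-\frac12,\frac12]$. After replacing $\frac12$ by a smaller number, the proof applies to every maximal monotone graph with $0\in\beta(0)$ and $0$ in the interior of $D(\beta)$. This includes the unilateral constraint $u\ge-1$; compare \cite{BRSS,CR}.
\end{remark}

\begin{remark}
Weak solutions are not unique, as the spatially homogeneous examples in \cite{BRSS} show. The solution constructed here has all the properties asserted in \cite[Thm.~2.5]{BRSS}, but we do not claim that it is also a limit of the approximations used there.
\end{remark}

\end{document}
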